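\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\act}{\triangleright}

\begin{document}

\begin{center}
{\large The algebraic Bethe ansatz and the Gaudin determinant}\\
{\large for arbitrary charge conserving vertex models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the algebraic Bethe ansatz, including Gaudin's determinant for the norm, from the Yang-Baxter equation. The $R$-matrix is any regular unitary solution with a conserved charge, a reference state and an invertible vacuum transmission matrix. The number of states is arbitrary, the model may be nested, and no parameterization, difference property or quantum group is assumed. We construct the Bethe vectors from an $F$-basis of the auxiliary spaces, compute the action of the transfer matrix on the on-shell vectors, and write the scalar product as a bilinear sum built from domain wall partition functions. We then prove that the on-shell norm is the Jacobian of the Bethe equations times the norm of the nested eigenvector.
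\end{abstract}

\centerline{Keywords: Algebraic Bethe Ansatz, F-Basis, Gaudin Determinant}

\section{Introduction}
In the quantum inverse scattering method \cite{KBI} an integrable lattice model is encoded in a monodromy matrix $\T(\lambda)$, whose entries act on the space of states and obey
\begin{equation}
R_{12}(\mu,\nu)\T_1(\mu)\T_2(\nu)=\T_2(\nu)\T_1(\mu)R_{12}(\mu,\nu).
\label{RTT}\end{equation}
The structure constants $R_{jk}=R_{jk}(\nu_j,\nu_k)$ are subject to the Yang-Baxter and unitarity relations,
\begin{align}
R_{12}R_{13}R_{23}&=R_{23}R_{13}R_{12},\label{YB}\\
R_{12}R_{21}&=1.\label{uni}
\end{align}
The transfer matrices $t(\lambda)=\tr\,\T(\lambda)$ commute, and the algebraic Bethe ansatz builds their eigenvectors out of a reference state. These vectors must be normalized before any correlation function can be computed. Gaudin proposed that the norm is the Jacobian of the Bethe equations \cite{GA}, and Korepin proved this for the six-vertex $R$-matrix \cite{KO}.

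For larger $R$-matrices the theory has advanced one family at a time. Eigenvectors were constructed for $gl(N)$ \cite{KR}, for nineteen-vertex models \cite{TA}, for orthosymplectic models and the Hubbard chain \cite{MR}, for quantum loop algebras of quivers \cite{AO}, and recently in a uniform way for the classical Yangians \cite{LPR2}. Gaudin's formula was established for $gl(3)$ \cite{RE}, for $gl(N)$ \cite{TV}, for $gl(m|n)$ and $U_q(\widehat{gl}_N)$ \cite{HL}, and for $o(2n+1)$ \cite{LPR1}. It was conjectured for the Hubbard chain in \cite{GK}, and scalar products of the Izergin-Korepin model are raised as a problem in \cite{LNP}. The existing proofs use explicit weights or a known symmetry algebra.

One would like to know whether these results already follow from Eqs. (\ref{RTT}--\ref{uni}). Melo and Martins \cite{MM} constructed eigenvectors for arbitrary weights when each value of a $U(1)$ charge is carried by a single state, and asked for a general recipe covering nested models. For Yangians, Gerrard \cite{GE} extracted the nested $R$-matrix and the basic commutation rule from a block Gauss decomposition. Martins and Zuparic \cite{MZ} posed the scalar product problem for arbitrary weights and obtained sum formulas for two states. Their determinant formulas required a parameterization, and they asked whether this can be avoided.

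In this paper we solve the eigenvector and norm problems for any number of states, with or without nesting, under the assumptions (A1--A3) of section \textbf{2}. Theorem \ref{TEIG} reduces the transfer matrix to an explicit nested one, Theorem \ref{TSUM} gives the off-shell scalar product, and Theorem \ref{TNORM} is Gaudin's formula.

Several ingredients come from earlier work. The $F$-basis is due to Maillet and Sanchez de Santos \cite{MS}, and it was used on the auxiliary spaces of the six-vertex model in \cite{KM,RS}. Aganagic and Okounkov \cite{AO} defined Bethe vectors for quivers by placing a distinguished eigenvector on the auxiliary spaces, and our definition is of this kind. We also use a form of the quantum shuffle product \cite{RO}, and Korepin's idea of treating the logarithmic derivatives of the vacuum eigenvalue as free variables \cite{KO}. Two further steps remove the need for explicit commutation rules. First, the Bethe equations make the shuffle product cyclic, and this cancels all unwanted terms at once. Second, the norm vanishes whenever the Jacobian does, which determines it by divisibility of polynomials.

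The paper is arranged as follows. Section \textbf{2} describes the models, and section \textbf{3} constructs the $F$-basis and the Bethe vectors. The eigenvalue problem is treated in \textbf{4}, the scalar product in \textbf{5} and the norm in \textbf{6}. Applications are given in \textbf{7} and open questions in \textbf{8}. Three technical proofs are placed in the appendices.

\section{The arbitrary vertex model}
\subsection{The R-matrix}
Let $V=\bigoplus_{n\ge0}V^{(n)}$ be a finite-dimensional complex space graded by a \textit{charge} $n$, with $V^{(0)}=\mathbb{C}|0\rangle$. We write $W=V^{(1)}$ and suppose $W\neq0$. Rapidities lie on a connected Riemann surface, which may be a disc. We take a meromorphic solution $R(\mu,\nu)\in\End(V\otimes V)$ of Eqs. (\ref{YB}, \ref{uni}) with the following properties.
\begin{itemize}
\item[(A1)] $R$ conserves the total charge and is normalized to fix $|0\rangle\otimes|0\rangle$.
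\item[(A2)] For generic $\nu$, $R$ is holomorphic near $(\nu,\nu)$ and $R(\nu,\nu)$ is the permutation.
\item[(A3)] The \textit{transmission matrix} $b(\mu,\nu)=\langle0|_2R_{12}(\mu,\nu)|0\rangle_2\in\End(V)$ is generically invertible.
\end{itemize}
The matrix $b$ preserves the charge, and (A2) gives $b(\nu,\nu)=|0\rangle\langle0|$.

\subsection{The monodromy matrix}
The quantum space is $H=\bigoplus_{n\ge0}H^{(n)}$, with each $H^{(n)}$ finite-dimensional. A \textit{monodromy matrix} is a meromorphic charge conserving solution $\T(\lambda)\in\End(V\otimes H)$ of Eq. (\ref{RTT}) which is the identity on $|0\rangle\otimes H^{(0)}$. Its block from $V\otimes H^{(0)}$ to itself is denoted by $\alpha(\lambda)$.

The product of two monodromy matrices on different quantum spaces is again one. The basic example is the chain
\begin{equation}
\T_a(\lambda)=g_aR_{aL}(\lambda,\xi_L)\cdots R_{a1}(\lambda,\xi_1),\qquad \alpha(\lambda)=g\prod_{l=1}^Lb(\lambda,\xi_l),
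\label{chain}\end{equation}
where the $\xi_l$ may coincide. The twist $g$ preserves the charge, fixes $|0\rangle$ and satisfies $[g\otimes g,R]=0$.

\subsection{Notational conventions}
Each label $j$ carries a copy $V_j$ of $V$ and a rapidity $\nu_j$. The special labels $a$ and $s$ carry the rapidities $\lambda$ and $\xi$. We write $\T_j=\T_j(\nu_j)$ and $\alpha_j=\alpha_j(\nu_j)$, while $b_{jk}=b(\nu_j,\nu_k)$ and $b_j(\xi)=b(\nu_j,\xi)$ act on $V_j$.

A collection of rapidities is \textit{admissible} if $R$ is holomorphic at every $(\nu_j,\nu_k)$, the monodromy matrices in use are holomorphic at every $\nu_j$, and $b_{jk}$ is invertible for $j\ne k$. This condition is open and holds generically. It is assumed for the $\nu_j$ throughout, with $\lambda$ included whenever $a$ occurs.

For an ordered set of labels $I=(i_1,\dots,i_m)$ we put $V_I=\bigotimes V_i$, $W_I=\bigotimes W_i$, $b_I(\xi)=\prod b_i(\xi)$ and
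\begin{equation*}
\T_I=\T_{i_m}\cdots\T_{i_1},\qquad \alpha_I=\alpha_{i_m}\cdots\alpha_{i_1},\qquad R_{Is}=R_{i_ms}\cdots R_{i_1s},\qquad \N_I=\prod_{p<q}b_{i_pi_q}.
\end{equation*}
The coordinate projection from $V_I$ to $W_I$ is $\pi_I$. Subsets of $\{1,\dots,M\}$ are taken in increasing order, $(J,K)$ is a concatenation, and $\bar I$ is $I$ reversed.

Let $I'$ be a reordering of $I$. We define $R^{I\to I'}$ by applying $R_{jk}$ for each adjacent exchange $(\dots k,j\dots)\to(\dots j,k\dots)$. By Eqs. (\ref{RTT}--\ref{uni}) it depends only on $I$ and $I'$, and $R^{I\to I'}\T_I=\T_{I'}R^{I\to I'}$.

Iterating Eq. (\ref{RTT}) also gives
\begin{equation}
R_{Is}\T_I\,\T_s=\T_s\,\T_IR_{Is}.
\label{swap}\end{equation}
Let $\T^0_I$ be the block of $\T_I$ from $V_I\otimes H^{(0)}$ to itself, and put
\begin{equation*}
A_I(\xi)=\langle0|_sR_{Is}|0\rangle_s.
\end{equation*}
The block of Eq. (\ref{swap}) on $|0\rangle_s\otimes H^{(0)}$ reads $[A_I(\xi),\T_I^0]=0$. Taking a one-site chain for $\T$ shows that the $A_I(\xi)$ commute. For a single label we find that the $b(\nu,\xi)$ with fixed $\nu$ commute with each other and with $\alpha(\nu)$.

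\subsection{The two-body amplitudes}
Let $R^{p,q}_{m,n}$ be the block of $R_{aj}$ from $V^{(m)}_a\otimes V^{(n)}_j$ to $V^{(p)}_a\otimes V^{(q)}_j$. On $V_a^{(n)}\otimes W_j$ we define
\begin{equation}
\theta_{aj}=R^{n,1}_{n,1}-R^{n,1}_{n+1,0}\big(R^{n+1,0}_{n+1,0}\big)^{-1}R^{n+1,0}_{n,1},\qquad S_{aj}=b_{aj}^{-1}\,\theta_{aj}\,b_{ja}.
\label{S}\end{equation}
The inverted block is a block of $b_{aj}$, and the second term is absent if $V^{(n+1)}=0$. Taking all $n$ together gives operators on $V_a\otimes W_j$. The block $n=1$ is the scattering matrix $S_{jk}\in\End(W_j\otimes W_k)$. We define $S^{I\to I'}$ on $W_I$ by the same rule as $R^{I\to I'}$.

\section{The F-basis}
\subsection{Triangularity}
Split $V_I$ into blocks labelled by the charges $(n_1,\dots,n_m)$ of its factors. The \textit{support} of a block is the set of labels with non-zero charge. When $\T_I$ acts on $V_I\otimes H^{(0)}$, no partial sum $n_1+\dots+n_p$ can increase, because $H$ has no negative charges. In particular it preserves the sum $V_I^\flat$ of the blocks with $n_1+\dots+n_p\le p$ for all $p$. For the same reason
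\begin{equation}
\pi_J\T_{(J,K)}=\T_K\alpha_J\pi_J,\qquad \pi_JA_{(J,K)}(\xi)=b_J(\xi)A_K(\xi)\pi_J
\label{peel}\end{equation}
hold on $V^\flat_J\otimes V_K\otimes H^{(0)}$ and on $V_J^\flat\otimes V_K$, respectively.

The operator $A_I(\xi)$ is block triangular with diagonal part $b_I(\xi)$. At $\xi=\nu_j$ a diagonal block is zero if its support contains $j$, and invertible otherwise. Let $p_I(j)$ be the spectral projector of $A_I(\nu_j)$ onto its generalized kernel. For $J\subset I$ put
\begin{equation*}
\Pi_I[J]=\prod_{j\in J}p_I(j)\prod_{k\in I\setminus J}\big(1-p_I(k)\big).
\end{equation*}
These projectors sum to $1$ and are holomorphic in admissible rapidities. They are polynomials in the $A_I(\nu_j)$, so they preserve $V_I^\flat$ and the total charge. We shall often use that a map intertwining two operators also intertwines their spectral projectors.

The diagonal part of $\Pi_I[J]$ is the identity on the blocks of support $J$ and zero on the others. Among these blocks $W_J\otimes|0\rangle_{I\setminus J}$ is the only one of least charge. Since the rank of a projector is its trace, we obtain the following fact.
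\begin{itemize}
\item[($\star$)] The image of $\Pi_I[J]$ has no component of charge below $|J|$. Its part of charge $|J|$ is mapped bijectively onto $W_J\otimes|0\rangle_{I\setminus J}$ by the coordinate projection.
\end{itemize}
We now set
\begin{equation*}
\iota_I=\Pi_I[I]\big|_{W_I},\qquad f_I=\iota_I\N_I.
\end{equation*}
Then $\pi_I\iota_I=1$, and $\iota_I$ maps $W_I$ onto the part of charge $|I|$ of the image of $\Pi_I[I]$. This part lies in $V_I^\flat$.

\subsection{Exchange relations}
When the extra label $a$ is present, we write $\Pi$ for $\prod_{j\in I}p_{(I,a)}(j)$.

\begin{proposition}\label{PEX}
The following relations hold.
\begin{itemize}
\item[(i)] $S_{aj}\alpha_a\alpha_j=\alpha_j\alpha_aS_{aj}$. In particular $S_{aj}$ commutes with $b_a(\xi)b_j(\xi)$.
\item[(ii)] $R^{I\to I'}f_I=f_{I'}S^{I\to I'}$. Hence $S^{I\to I'}$ depends only on $I$ and $I'$.
\item[(iii)] $S_{aj}S_{ak}S_{jk}=S_{jk}S_{ak}S_{aj}$ on $V_a\otimes W_j\otimes W_k$.
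\item[(iv)] Up to terms that lower the charge of $V_a$,
\begin{equation*}
R^{(I,a)\to(a,I)}\,\Pi f_I=f_I\Big(\prod_{j\in I}b_{aj}\Big)S_{ai_1}\cdots S_{ai_m}\,b_I(\lambda)^{-1}.
\end{equation*}
\end{itemize}
\end{proposition}
The proof is given in Appendix \ref{APPA}. Note that (i) implies $S^{I\to I'}\alpha_I=\alpha_{I'}S^{I\to I'}$.

\subsection{The monodromy matrix in the F-basis}
In the rest of the main text $I=(1,\dots,M)$. For $K\subset I$ the \textit{off-shell Bethe vector} is the map
\begin{equation}
\Phi_K=\langle0|_K\,\T_K\,f_K\;:\;W_K\otimes H^{(0)}\to H^{(|K|)}.
\label{BV}\end{equation}
For two states it is a product of the usual creation operators, multiplied by $\N_K$.

Let $\mathcal F=\bigoplus_{J\subset I}W_J$. The part of the $F$-basis that we need is the map $F:\mathcal F\to V_I$ given by
\begin{equation*}
F\big|_{W_J}=R^{(K,J)\to I}\big(|0\rangle_K\otimes f_J\big),\qquad K=I\setminus J.
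\end{equation*}

\begin{proposition}\label{PF}
For $U\subset I$ and $\varphi\in W_U\otimes H^{(0)}$,
\begin{equation}
\T_IF\varphi=F\sum_{U=J\sqcup K}\Phi_K\,\alpha_J\,S^{U\to(J,K)}\varphi,
\label{twisted}\end{equation}
where the term $(J,K)$ of the sum belongs to $W_J\otimes H$.
\end{proposition}
\noindent\textbf{Proof.} In the ordering $(I\setminus U,U)$ the factors $\T_k$ with $k\notin U$ act first and trivially. It is therefore enough to treat $U=I$. Insert $1=\sum_J\Pi_I[J]$ on the left and pass to the ordering $(J,K)$ by Proposition \ref{PEX}(ii). We have to show
\begin{equation}
\Pi_{(J,K)}[J]\,\T_{(J,K)}f_{(J,K)}=R^{(K,J)\to(J,K)}\big(|0\rangle_K\otimes f_J\big)\Phi_K\alpha_J.
\label{goal}\end{equation}
Both sides take values in the image of $\Pi_{(J,K)}[J]$. For the right side this holds because $A_{(K,J)}(\xi)$ acts on $|0\rangle_K\otimes V_J$ as $A_J(\xi)$. Both have auxiliary charge $|J|$. For the left side this holds because $W_J\otimes|0\rangle_K$ is the only block of $V^\flat_{(J,K)}$ with support $J$. By ($\star$) we may compare the two sides after applying $\rho=\pi_J\otimes\langle0|_K$.

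By Eq. (\ref{peel}), $\rho A_{(J,K)}(\xi)=b_J(\xi)\rho$ on $V^\flat_{(J,K)}$, so $\rho\,\Pi_{(J,K)}[J]=\rho$ there. The same equation shows that $\pi_J\iota_{(J,K)}$ is fixed by $\Pi_K[K]$, so it equals $\iota_K$ by ($\star$). Hence $\rho$ sends the left side of Eq. (\ref{goal}) to
\begin{equation*}
\langle0|_K\T_K\alpha_J\iota_K\N_{(J,K)}=\Phi_K\,\alpha_J\,\N_J\prod_{k\in K}b_J(\nu_k).
\end{equation*}
On the right side we use $\langle0|_KR^{(K,J)\to(J,K)}|0\rangle_K=\prod_{k\in K}A_J(\nu_k)$ and $\pi_JA_J(\xi)=b_J(\xi)\pi_J$ on $V_J^\flat$. This gives the same expression. $\square$

\medskip
Let $\T''=\T'\T$ act on $H'\otimes H$. Applying $\langle0|_I\T'_I$ to Eq. (\ref{twisted}), and using that equation again for $\T'$, gives
\begin{equation}
\Phi''_U=\sum_{U=J\sqcup K}\Phi'_J\Phi_K\,\alpha_J\,S^{U\to(J,K)}.
\label{cop}\end{equation}
This extends the two-component formula of Izergin and Korepin \cite{IK}.

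\section{The eigenvalue problem}
\subsection{The Bethe equations}
On $W_I\otimes H^{(0)}$ we introduce Yang's operators \cite{YA} and the nested transfer matrix,
\begin{align}
Y_j&=S_{j,j+1}\cdots S_{jM}\;\alpha_j\;S_{j1}\cdots S_{j,j-1},\label{Y}\\
\tau(\lambda)&=\tr_a\big[\alpha_aS_{a1}\cdots S_{aM}\big]\;b_I(\lambda)^{-1}.\label{tau}
\end{align}
The trace runs over the whole of $V_a$. The \textit{Bethe equations} for $\psi\in W_I\otimes H^{(0)}$ are
\begin{equation}
Y_j\psi=\psi,\qquad j=1,\dots,M.
\label{BE}\end{equation}

\begin{theorem}\label{TEIG}
The $Y_j$ commute with each other and with $\tau(\lambda)$. If $\psi$ solves Eq. (\ref{BE}), then
\begin{equation}
t(\lambda)\,\Phi_I\psi=\Phi_I\,\tau(\lambda)\psi.
\label{eig}\end{equation}
Thus $\Phi_I$ maps the space of solutions to an invariant subspace of $t(\lambda)$. If that space is spanned by $\psi$, then $\Phi_I\psi$ is zero or a common eigenvector of the $t(\lambda)$.
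\end{theorem}

We begin with the commutation relations. For any vector $\psi$ and any reordering $I'$, write $\psi_{I'}=S^{I\to I'}\psi$. Eq. (\ref{Y}) says that $(Y_j\psi)_{(K,j)}=\alpha_j\psi_{(j,K)}$ for every ordering $K$ of the other labels. Hence $(Y_kY_j\psi)_{(K,j,k)}=\alpha_k\alpha_j\psi_{(j,k,K)}$, and Proposition \ref{PEX}(i) gives $[Y_j,Y_k]=0$. More generally,
\begin{equation}
\Big(\prod_{j\in J}Y_j\,\psi\Big)_{(K,J)}=\alpha_J\,\psi_{(J,K)}.
\label{cyc}\end{equation}

Define $\tau_{I'}$ by Eq. (\ref{tau}) with the factors in the order $I'$. By Proposition \ref{PEX}(i, iii), $S^{I\to I'}\tau_I=\tau_{I'}S^{I\to I'}$. Let $S_{aK}$ be the ordered product of the $S_{ak}$, $k\in K$. Then
\begin{equation*}
\alpha_j\tr_a[\alpha_aS_{aj}S_{aK}]=\tr_a[S_{aj}\alpha_aS_{aK}]\alpha_j=\tr_a[\alpha_aS_{aK}S_{aj}]\alpha_j,
\end{equation*}
since $S_{aj}$ and $\alpha_aS_{aK}$ share only the space $V_a$. Thus $\alpha_j\tau_{(j,K)}=\tau_{(K,j)}\alpha_j$, and $[Y_j,\tau]=0$ follows.

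\subsection{The shuffle product}
Consider families $G=(G_J)_{J\subset I}$ with $G_J\in W_J^*\otimes\End(V_a)$, and families $\Psi$ whose entries in addition map $H^{(0)}$ to $H$. We define
\begin{equation}
(G*G')_U=\sum_{U=J\sqcup K}G_JG'_KS^{U\to(J,K)},\qquad
(G\act\Psi)_U=\sum_{U=J\sqcup K}G_J\Psi_K\alpha_JS^{U\to(J,K)},
\label{shuffle}\end{equation}
and $\Psi*G$ by the first formula. By Proposition \ref{PEX}(i, ii), the product $*$ is associative and
\begin{equation}
(G*G')\act\Psi=G\act(G'\act\Psi),\qquad (G\act\Psi)*G'=G\act(\Psi*G').
\label{assoc}\end{equation}
In each identity both sides are the same sum over partitions of $U$ into three parts. Families with $G_\emptyset=0$ are nilpotent, so $G$ has a $*$-inverse $G^{-1}$ whenever $G_\emptyset$ is invertible.

If $\psi$ solves the Bethe equations, Eq. (\ref{cyc}) gives the cyclic property
\begin{equation}
\tr_a(G\act\Psi)_I\,\psi=\tr_a(\Psi*G)_I\,\psi.
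\label{trace}\end{equation}

A family $G$ can be viewed as a map $\mathcal F\otimes V_a\to V_a$. It also defines an operator $\widehat G$ on $\mathcal F\otimes V_a$, equal to $\sum_{U=J\sqcup K}G_KS^{U\to(J,K)}$ on $W_U\otimes V_a$. We have $G*G'=G\,\widehat{G'}$ and $\widehat{G*G'}=\widehat G\,\widehat{G'}$.

\subsection{Cancellation of the unwanted terms}
We now prove Eq. (\ref{eig}). Introduce the families
\begin{equation*}
E=\langle0|_IR^{(I,a)\to(a,I)}F,\qquad X=\big(E\act\T_a\Phi\big)*E^{-1},
\end{equation*}
noting that $E_\emptyset=\prod_jb_{aj}$ is invertible. By Eqs. (\ref{assoc}, \ref{trace}),
\begin{equation}
\tr_aX_I\,\psi=t(\lambda)\Phi_I\psi.
\label{X1}\end{equation}
On the other hand, Proposition \ref{PF} and the relation $R^{(I,a)\to(a,I)}\T_a\T_I=\T_I\T_aR^{(I,a)\to(a,I)}$ give
\begin{equation}
X_I=\langle0|_I\,\T_I\T_a\,R^{(I,a)\to(a,I)}\,F\widehat E^{-1}\big|_{W_I}.
\label{X2}\end{equation}

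It remains to identify $F\widehat E^{-1}$. Let $\beta$ be the operator on $\mathcal F$ equal to $b_J(\xi)$ on $W_J$. Proposition \ref{PF} for the one-site chain, with Bethe vectors $\Phi^\xi$, yields
\begin{equation*}
A_{(I,a)}(\xi)F=F\beta\widehat\ell,\qquad \ell_K=\langle0|_sR_{as}\Phi_K^\xi.
\end{equation*}
Since $\langle0|_IA_{(a,I)}(\xi)=b_a(\xi)\langle0|_I$, it follows that $(E\beta)*\ell=b_a(\xi)E$. Proposition \ref{PEX}(i) gives $\widehat E\beta=\beta\,\widehat{E\beta}$. Therefore $\widehat E\beta\widehat\ell=\beta\,b_a(\xi)\widehat E$, and
\begin{equation*}
A_{(I,a)}(\xi)\,F\widehat E^{-1}=F\widehat E^{-1}\,\beta\,b_a(\xi).
\end{equation*}
Passing to spectral projectors at $\xi=\nu_1,\dots,\nu_M$ we get $\Pi F\widehat E^{-1}=F\widehat E^{-1}\mathrm{pr}_I$, where $\mathrm{pr}_I$ projects $\mathcal F$ onto $W_I$. Apply this to $\widehat EE_\emptyset^{-1}\varphi$ with $\varphi\in W_I\otimes V_a$. The result is
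\begin{equation*}
F\widehat E^{-1}\big|_{W_I}=\Pi f_IE_\emptyset^{-1}.
\end{equation*}

Substitute this into Eq. (\ref{X2}) and use Proposition \ref{PEX}(iv). On $V_a\otimes H^{(0)}$ the operator $\T_a$ is $\alpha_a$ plus terms lowering the charge of $V_a$. Up to such terms, which are traceless,
\begin{equation*}
X_I=\Phi_I\,\alpha_aE_\emptyset\,S_{a1}\cdots S_{aM}\,b_I(\lambda)^{-1}E_\emptyset^{-1}.
\end{equation*}
As $E_\emptyset$ commutes with $\alpha_a$, we obtain $\tr_aX_I=\Phi_I\tau(\lambda)$. With Eq. (\ref{X1}) this proves Theorem \ref{TEIG}. $\square$

\section{The scalar product}
\subsection{Dual state vectors}
Fix a local coordinate near each rapidity and put
\begin{equation*}
h(\nu)=-\partial_\xi b(\nu,\xi)\big|_{\xi=\nu}.
\end{equation*}
Admissible rapidities are \textit{strictly admissible} if each $h(\nu_j)$ is invertible on $W$ and each $\alpha(\nu_j)$ is invertible on $W\otimes H^{(0)}$. For these we write $h_K=\bigotimes_{k\in K}h(\nu_k)$ and define the dual Bethe vector
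\begin{equation}
\bar\Phi_K=\alpha_K^{-1}h_K\,\N_{\bar K}\;\pi_K\Pi_K[K]\,\T_K|0\rangle_K\;:\;H^{(|K|)}\to W_K\otimes H^{(0)},
\label{dual}\end{equation}
extended by zero to the other charges. Apart from the factor $\alpha_K^{-1}h_K$, it is the transpose of the Bethe vector of the transposed model $(R^t,\T^t)$ in the ordering $\bar K$.

\begin{proposition}\label{PDUAL}
For $\T''=\T'\T$,
\begin{equation}
\bar\Phi''_U=\sum_{U=J\sqcup K}S^{(J,K)\to U}\alpha_J^{-1}\,\bar\Phi'_J\bar\Phi_K.
\label{copdual}\end{equation}
Moreover, $\bar\psi\bar\Phi_I$ is the transpose of an on-shell vector of $(R^t,\T^t)$ whenever the covector $\bar\psi$ satisfies $\bar\psi Y_j=\bar\psi$ for all $j$.
\end{proposition}
The proof is given in Appendix \ref{APPB}.

\medskip
\noindent\textbf{Remark.} If $b$ is a scalar on $W$, the condition on $h$ holds at generic points. Indeed, put $c=R^{1,0}_{0,1}$ and $\bar c=R^{0,1}_{1,0}$. One component of Eq. (\ref{YB}) is
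\begin{equation*}
c(\mu,\nu)\big[b(\mu,\xi)-b(\nu,\xi)\big]=b(\mu,\nu)c(\mu,\xi)\bar c(\nu,\xi).
\end{equation*}
It gives $\partial_\nu b(\nu,\xi)=h(\nu)c(\nu,\xi)\bar c(\nu,\xi)$ on $W$. Since $b(\nu,\nu)=0$ there, $h\equiv0$ would contradict (A3).

\subsection{The scalar product as a bilinear sum}
We give the dual vectors the rapidities $\mu_1,\dots,\mu_M$ and use primes for their label sets. The scalar products form the family
\begin{equation*}
P_{U',U}=\bar\Phi_{U'}(\mu)\,\Phi_U(\nu),\qquad |U'|=|U|.
\end{equation*}
For families of maps $G_{U',U}:W_U\to W_{U'}$ with $|U'|=|U|$, we extend Eq. (\ref{shuffle}) by
\begin{equation}
(G\act P)_{U',U}=\sum_{\substack{U=J\sqcup K\\U'=J'\sqcup K'}}S^{(J',K')\to U'}(\mu)\,\alpha_{J'}(\mu)^{-1}\big(G_{J',J}\otimes P_{K',K}\big)\alpha_J(\nu)\,S^{U\to(J,K)}(\nu).
\label{two}\end{equation}
The product $*$ is the same sum without the two factors $\alpha$. Associativity and Eq. (\ref{assoc}) hold as before. Eqs. (\ref{cop}, \ref{copdual}) say that the scalar product for $\T'\T$ is $P'\act P$.

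Let $Z$ be the family of scalar products of the untwisted chain (\ref{chain}) with $L=M$ and $\xi_l=\nu_l$. It depends only on the $R$-matrix and the rapidities. For two states $Z_{I,I}$ is Korepin's domain wall partition function up to normalization, and we keep this name in general.

\begin{theorem}\label{TSUM}
Let the $\nu_j$ be admissible and the $\mu_j$ strictly admissible. Suppose that $R$ is holomorphic, and $b$ invertible on $W$, at all points $(\mu_j,\nu_k)$. Then for every monodromy matrix
\begin{equation}
P=Z^{-1}\act Z.
\label{sum}\end{equation}
In particular the scalar product depends on the monodromy matrix only through $\alpha$.
\end{theorem}
\noindent\textbf{Proof.} Let $\T^\nu$ be the chain defining $Z$. By Eq. (\ref{swap}), $\T_s$ maps the Bethe vectors of $\T R_{\cdot s}$ to those of $R_{\cdot s}\T$, and it maps the dual vectors in the opposite direction. The two products therefore have the same scalar products, also when further factors stand on either side. Moving the sites one at a time, we see that $\T^\nu\T$ and $\T\T^\nu$ have the same scalar products.

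For $\T^\nu\T$ these are $Z\act P$. For $\T\T^\nu$ the sum (\ref{two}) contains $\alpha^\nu_J(\nu)$, which vanishes unless $J=\emptyset$ because $b(\nu_j,\nu_j)=0$ on $W$. Only $Z$ remains. Thus $Z\act P=Z$, and Eq. (\ref{assoc}) gives the result. $\square$

\medskip
Eq. (\ref{sum}) extends the sum formulas of Korepin \cite{KO} and Reshetikhin \cite{RE}.

\section{The norm}
\begin{theorem}\label{TNORM}
Let $\nu^0=(\nu^0_1,\dots,\nu^0_M)$ be strictly admissible. Let $\psi(\nu)\neq0$ be holomorphic near $\nu^0$, with
\begin{equation*}
Y_j(\nu)\psi(\nu)=y_j(\nu)\psi(\nu),\qquad y_j(\nu^0)=1,\qquad j=1,\dots,M.
\end{equation*}
Let $\bar\psi$ be a covector with $\bar\psi Y_j(\nu^0)=\bar\psi$ for all $j$. Then at $\nu=\nu^0$
\begin{equation}
\bar\psi\,\bar\Phi_I\Phi_I\,\psi=(\bar\psi\psi)\;\det\left[\frac{\partial\log y_j}{\partial\nu_k}\right]_{j,k=1}^M.
\label{gaudin}\end{equation}
\end{theorem}
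Since the $Y_j$ commute, the family $\psi(\nu)$ exists whenever their joint generalized eigenspace for $(1,\dots,1)$ is one-dimensional. In particular it exists for every solution when $\dim W=\dim H^{(0)}=1$. If the right side of Eq. (\ref{gaudin}) is non-zero, then so is the Bethe vector.

\subsection{Varying the vacuum eigenvalue}
Let $\mu_j$ and $\nu_j$ vary in small disjoint discs $\Delta_j$ centred at $\nu^0_j$. For a nowhere vanishing scalar function $\gamma$ on $\bigcup\Delta_j$ put
\begin{equation}
G^\gamma_{U',U}=\prod_{j\in U'}\gamma(\mu_j)^{-1}\;G_{U',U}\;\prod_{j\in U}\gamma(\nu_j).
\label{auto}\end{equation}
This operation respects both $*$ and $\act$. Replacing $\alpha$ by $\gamma\alpha$ in Eq. (\ref{sum}) gives
\begin{equation*}
P_\gamma=(Z^{-1})^\gamma\act Z=Q_\gamma\act P,\qquad Q_\gamma=(Z^{-1})^\gamma*Z.
\end{equation*}
We do not need $\gamma\alpha$ to come from a monodromy matrix. For $x\in\mathbb C^M$, let $\gamma_x(\nu)=\exp[x_j(\nu-\nu_j^0)]$ on $\Delta_j$.

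\begin{proposition}\label{PREG}
The family $Q_{\gamma_x}$ is holomorphic near $\mu=\nu=\nu^0$. Its value at this point is a polynomial of degree at most one in each $x_j$. The coefficient of $x_1\cdots x_M$ has $(I,I)$ entry equal to the identity, and all its other entries vanish.
\end{proposition}
The proof is given in Appendix \ref{APPC}.

\subsection{Proof of the determinant formula}
Let $\mathcal G$ be the matrix in Eq. (\ref{gaudin}) and put
\begin{equation*}
q(x)=\bar\psi\,(P_{\gamma_x})_{I,I}\,\psi\big|_{\mu=\nu=\nu^0},\qquad d(x)=\det\big(\mathcal G+\mathrm{diag}(x_1,\dots,x_M)\big).
\end{equation*}
By Proposition \ref{PREG}, $q$ has degree at most one in each $x_j$, and its coefficient of $x_1\cdots x_M$ is $\bar\psi\psi$. We claim that $d(x)=0$ implies $q(x)=0$.

Fix such an $x$, put $\gamma=\gamma_x$, and take $v\ne0$ with $(\mathcal G+\mathrm{diag}\,x)v=0$. Set $\mu=\nu^0$ and $\nu=\nu^0+\epsilon v$, and define
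\begin{equation*}
\omega(G)=\bar\psi\,G_{I,I}\,\psi(\nu).
\end{equation*}
By the choice of $v$ we have $\gamma(\nu_j)y_j(\nu)=1+O(\epsilon^2)$. Eq. (\ref{cyc}) then gives
\begin{align*}
\prod_{j\in J}\gamma(\nu_j)\;\alpha_J(\nu)S^{I\to(J,K)}(\nu)\psi(\nu)&=S^{I\to(K,J)}(\nu)\psi(\nu)+O(\epsilon^2),\\
\bar\psi\,S^{(J',K')\to I}(\mu)\,\alpha_{J'}(\mu)^{-1}&=\bar\psi\,S^{(K',J')\to I}(\mu).
\end{align*}
Also $\gamma(\mu_j)=1$. Hence, for holomorphic families $G$ and $\Psi$ of which only $\Psi$ acts on $H^{(0)}$,
\begin{equation}
\omega(G^\gamma\act\Psi)=\omega(\Psi*G)+O(\epsilon^2).
\label{approx}\end{equation}

Choose $w\in\mathbb C^M$ with $\sum_jw_jv_j=1$. Put $\eta=\gamma_w$ and
\begin{equation*}
\Psi=(P_{\gamma/\eta})^\eta=(Z^{-1})^\gamma\act Z^\eta.
\end{equation*}
Both $\Psi$ and $Q_\eta$ are holomorphic by Proposition \ref{PREG}. From Eq. (\ref{assoc}),
\begin{equation*}
(Q_\eta)^\gamma\act\Psi=(P_\gamma)^\eta,\qquad \Psi*Q_\eta=P_\gamma.
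\end{equation*}
Eq. (\ref{approx}) thus reads $\omega\big((P_\gamma)^\eta\big)=\omega(P_\gamma)+O(\epsilon^2)$. But Eq. (\ref{auto}) gives
\begin{equation*}
\omega\big((P_\gamma)^\eta\big)=\prod_j\eta(\nu_j)\;\omega(P_\gamma)=e^{\epsilon}\,\omega(P_\gamma).
\end{equation*}
Comparing the terms of order $\epsilon$ shows that $q(x)=0$, as claimed.

The polynomial $d$ has degree exactly one in each variable, so it has no repeated factor. By the Nullstellensatz it divides $q$, and the degree bound forces the quotient to be constant. The coefficient of $x_1\cdots x_M$ gives $q=(\bar\psi\psi)\,d$. Setting $x=0$ proves Theorem \ref{TNORM}. $\square$

\section{Application of results}
\subsection{Ice-type models with N states}
Let $\dim V^{(n)}=1$ for $0\le n<N$ and $\dim H^{(0)}=1$. This is the setting of \cite{MM}, which includes the Izergin-Korepin model. Write $b^{(n)}$, $\alpha^{(n)}$, $h^{(n)}$ and $S^{(n)}$ for the scalar values on $V^{(n)}$. The Bethe equations and the eigenvalue are
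\begin{equation*}
y_j=\alpha^{(1)}(\nu_j)\prod_{k\ne j}S^{(1)}(\nu_j,\nu_k)=1,\qquad
\tau(\lambda)=\sum_{n=0}^{N-1}\alpha^{(n)}(\lambda)\prod_{j=1}^M\frac{S^{(n)}(\lambda,\nu_j)}{b^{(1)}(\nu_j,\lambda)}.
\end{equation*}
The amplitudes in $\tau$ are those found in \cite{MM}. Remove the normalizing factors by putting $|\nu\rangle=\langle0|_I\T_I\iota_I$ and $\langle\nu|=\pi_I\Pi_I[I]\T_I|0\rangle_I$. At every strictly admissible solution, Theorem \ref{TNORM} gives
\begin{equation}
\langle\nu|\nu\rangle=\prod_{j=1}^M\frac{\alpha^{(1)}(\nu_j)}{h^{(1)}(\nu_j)}\;\prod_{j\ne k}\frac1{b^{(1)}(\nu_j,\nu_k)}\;\det\left[\frac{\partial\log y_j}{\partial\nu_k}\right].
\label{ice}\end{equation}
This determinant formula holds for arbitrary weights and every $N$.

Such solutions exist for every $R$-matrix of this class. Take the chain (\ref{chain}) with generic $\xi_l$ and with $g=\kappa^n$ on $V^{(n)}$. For large $\kappa$, the implicit function theorem gives a solution near each choice of $M$ distinct $\xi_l$. Its Jacobian is non-zero, so it yields a non-zero eigenvector.

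\subsection{Nested models}
When $\dim W>1$ the problem left on $W_I\otimes H^{(0)}$ is of the original type, under one further condition.

\begin{proposition}
Suppose that $h(\nu)$ is generically invertible on $V^{(1)}\oplus V^{(2)}$. Then $-S$ satisfies Eqs. (\ref{YB}, \ref{uni}) and (A2) on $W\otimes W$. The operator $\T^{\rm n}_a(\lambda)=\alpha_aS_{a1}\cdots S_{aM}$, restricted to $W_a$, obeys Eq. (\ref{RTT}) with this $R$-matrix. If $h(\nu_j)$ is invertible on $V^{(1)}\oplus V^{(2)}$, then $Y_j=-\tr_a\T^{\rm n}_a(\nu_j)$.
\end{proposition}
\noindent\textbf{Proof.} The algebraic relations follow from Proposition \ref{PEX}. Put $\epsilon=\nu_1-\nu_2$ and let $\mathbb P$ be the permutation. The blocks $R^{1,1}_{2,0}$ and $R^{2,0}_{1,1}$ are $O(\epsilon)$, while $R^{2,0}_{2,0}=\epsilon h+O(\epsilon^2)$. Hence $\theta_{12}=\mathbb P+O(\epsilon)$, and $S_{12}$ extends holomorphically to $\epsilon=0$ with value $(\epsilon h_1)^{-1}\mathbb P(-\epsilon h_2)=-\mathbb P$. Substituting this value for $S_{aj}$ in the trace gives Eq. (\ref{Y}). $\square$

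\medskip
If $W$ has a charge for which the normalized nested model meets the assumptions of section \textbf{2}, the three theorems apply again and compute $\psi$ and $\bar\psi\psi$. When the lower Jacobians are non-zero, the determinants of the successive levels are Schur complements. Their product is the Jacobian of the full system of nested Bethe equations. Theorem \ref{TNORM} itself does not require the nested problem to have a reference state.

Shastry's $R$-matrix for the Hubbard chain \cite{SH} is an example without the difference property. The charge is the particle number, $\dim W=2$, and (A3) can be read off from the Lax operator. Eq. (\ref{gaudin}) is then a formula of the kind conjectured in \cite{GK}, for the normalizations (\ref{BV}, \ref{dual}).

\subsection{Form factors}
Let $O$ be a charge conserving operator on the first $l$ sites of the chain (\ref{chain}). Let $\mathcal O_{U',U}$ be its matrix elements between the off-shell vectors of these $l$ sites, and take $\gamma=\prod_{k\le l}b(\cdot,\xi_k)$ in Eq. (\ref{auto}). Under the hypotheses of Theorem \ref{TSUM}, Eqs. (\ref{cop}, \ref{copdual}, \ref{sum}) give $\bar\Phi O\Phi=Z^{-1}\act(Z^\gamma*\mathcal O)$. If both states are on-shell, Eq. (\ref{cyc}) turns this into
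\begin{equation*}
\bar\psi\,\bar\Phi_I(\mu)\,O\,\Phi_I(\nu)\,\psi=\bar\psi\,\big(Z^\gamma*\mathcal O*Z^{-1}\big)_{I,I}\,\psi.
\end{equation*}
The family on the right does not involve the other sites or the twist. These enter the normalized form factor only through the solutions of the Bethe equations and the determinants (\ref{gaudin}). For two-component gases this property was shown in \cite{POK}.

\section{Discussion}
Bethe vectors, their eigenvalue equation, the sum formula and Gaudin's determinant all follow from Eqs. (\ref{RTT}--\ref{uni}) and the assumptions (A1--A3). This supplies a general nesting step of the kind sought in \cite{MM}. It also answers the question of \cite{MZ} for the norm, with any number of states.

We have not proved that the Bethe vectors are complete, and we have not treated rapidities that fail to be admissible. Nor have we derived a determinant of Slavnov type \cite{SL} for the product of an on-shell and an off-shell vector. Our arguments are local on the spectral curve, whereas completeness should depend on the global location of the poles of $S$. It would also be useful to extend the construction to open boundaries.

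\appendix
\section{Proof of Proposition \ref{PEX}}\label{APPA}
The definition (\ref{S}) has the following meaning.
\begin{itemize}
\item[($\star\star$)] Let $z\in(V_a^{(n)}\otimes W_j)\oplus(V_a^{(n+1)}\otimes|0\rangle_j)$, and suppose that $R_{aj}z$ has no component in the second summand. Then $\pi_jR_{aj}z=\theta_{aj}\pi_jz$.
\end{itemize}
We first prove the four relations with $\theta$ and $\iota$ in place of $S$ and $f$.

\medskip
\noindent\textbf{Relation (iv).} Let $u\in V_I^\flat\otimes V_a$ have total charge $m+n$, where $m=|I|$, and satisfy $\Pi u=u$. We claim
\begin{equation}
R^{(I,a)\to(a,I)}u=\iota_I\,\theta_{ai_1}\cdots\theta_{ai_m}\pi_Iu+(\text{terms in which $V_a$ has charge below $n$}).
\label{cross}\end{equation}
This applies to $u=\Pi\iota_I\varphi$ with $\varphi\in W_I\otimes V_a^{(n)}$, for which $\pi_Iu=\varphi$ by triangularity.

Call the left side $u'$. It lies in the generalized kernel of each $A_{(a,I)}(\nu_j)$, $j\in I$. Up to terms lowering the charge of $V_a$ this operator is $b_{aj}A_I(\nu_j)$, with $b_{aj}$ invertible. So the component of $u'$ with the highest charge in $V_a$ is fixed by $\Pi_I[I]$. By ($\star$) that charge is at most $n$, and the component of charge $n$ equals $\iota_I\pi_Iu'$.

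We compute $\pi_Iu'$ by induction on $m$, the case $m=0$ being trivial. Write $I=(i,K)$. By Eq. (\ref{peel}) and the invertibility of $b_{ik}$ for $k\in K$, the vector $\pi_iu$ satisfies the hypotheses for $K$, with $W_i$ as a spectator. The vector
\begin{equation*}
z=\pi_KR^{(K,a)\to(a,K)}u
\end{equation*}
has charge $n+1$ in $V_a\otimes V_i$ and charge at most $1$ in $V_i$. By induction $\pi_iz=\theta_{ai_2}\cdots\theta_{ai_m}\pi_Iu$. Moreover $R_{ai}z=\pi_Ku'$ has no component in $V_a^{(n+1)}$. Now ($\star\star$) proves Eq. (\ref{cross}).

\medskip
\noindent\textbf{Relation (ii).} Let $I=(\dots k,j\dots)$ and $I'=(\dots j,k\dots)$. Since $R_{jk}$ intertwines the projectors, it maps $\iota_IW_I\subset V_I^\flat$ to $\iota_{I'}W_{I'}\subset V^\flat_{I'}$. Project all spaces other than $j,k$ onto $W$. The charge of $V_k$ is then at most $1$ before the exchange, and that of $V_j$ is at most $1$ after it. By ($\star\star$) with $n=1$ we get $R_{jk}\iota_I=\iota_{I'}\theta_{jk}$.

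\medskip
\noindent\textbf{Relation (iii).} Apply both sides of $R_{aj}R_{ak}R_{jk}=R_{jk}R_{ak}R_{aj}$ to $\Pi\iota_{(k,j)}\varphi$. Relation (ii) and Eq. (\ref{cross}) give $\theta_{aj}\theta_{ak}\theta_{jk}=\theta_{jk}\theta_{ak}\theta_{aj}$.

\medskip
\noindent\textbf{Relation (i).} Take $I=(j)$ and $u=\Pi\varphi$ with $\varphi\in W_j\otimes V_a^{(n)}\otimes H^{(0)}$. As $\T^0_{(j,a)}$ commutes with $\Pi$, the vector $\T^0_{(j,a)}u$ also satisfies the hypotheses of Eq. (\ref{cross}). By Eq. (\ref{peel}) its image under $\pi_j$ is $\alpha_a\alpha_j\varphi$. The component in $V_a^{(n)}$ of $R_{aj}\T^0_{(j,a)}u=\T^0_{(a,j)}R_{aj}u$ is therefore $\theta_{aj}\alpha_a\alpha_j\varphi=\alpha_j\alpha_a\theta_{aj}\varphi$. For a one-site chain this says that $\theta_{aj}$ commutes with $b_a(\xi)b_j(\xi)$.

\medskip
\noindent\textbf{Normalization.} Consider an adjacent exchange $J=(\dots j,a\dots)\to J'=(\dots a,j\dots)$. The common factors of $\N_J$ and $\N_{J'}$ either act on other spaces or come in pairs $b_{ak}b_{jk}$. They all commute with $\theta_{aj}$, so
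\begin{equation*}
\N_{J'}^{-1}\,\theta_{aj}\,\N_J=b_{aj}^{-1}\theta_{aj}b_{ja}=S_{aj}.
\end{equation*}
The same holds for the exchange of any two labels, and the $\N_J$ commute with the matrices $\alpha$. This converts the four relations above into (i--iv). $\square$

\section{Proof of Proposition \ref{PDUAL}}\label{APPB}
Transpose in bases of vectors of definite charge, and mark the objects of the model $(R^t,\T^t)$ by a tilde. This model satisfies the assumptions of section \textbf{2}. We have $\tilde A_{\bar K}=A_K^t$, $\tilde\T_{\bar K}=\T_K^t$, $\tilde b=b^t$ and $\tilde\theta=\theta^t$. Hence
\begin{equation}
\bar\Phi_K=\alpha_K^{-1}h_K\,(\tilde\Phi_{\bar K})^t,\qquad (\tilde S_{jk})^t=b_{jk}b_{kj}\,S_{jk}\,(b_{jk}b_{kj})^{-1}.
\label{transp}\end{equation}
Differentiate $[S_{jk},b_j(\xi)b_k(\xi)]=0$ at $\xi=\nu_j$ and at $\xi=\nu_k$. This shows that $S_{jk}$ commutes with $h_jb_{kj}$ and with $h_kb_{jk}$. Thus $(\tilde S_{jk})^t=(h_jh_k)^{-1}S_{jk}h_jh_k$, and
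\begin{equation}
\big(\tilde S^{\bar U\to(\bar K,\bar J)}\big)^t=h_U^{-1}S^{(J,K)\to U}h_U.
\label{St}\end{equation}

Now apply Eq. (\ref{cop}) to $(\T'')^t=\T^t\T'^t$ in the ordering $\bar U$, and transpose. The factors $h$ commute with $\alpha$ and $\alpha'$, so they cancel and leave
\begin{equation*}
\bar\Phi''_U=\sum_{U=J\sqcup K}S^{(J,K)\to U}\big(\alpha''_{(J,K)}\big)^{-1}\alpha'_K\,(\alpha'_J\bar\Phi'_J)(\alpha_K\bar\Phi_K).
\end{equation*}
Since $\alpha''_{(J,K)}=\alpha'_K\alpha'_J\alpha_K\alpha_J$, this is Eq. (\ref{copdual}).

Finally, $\bar\psi\bar\Phi_I=(\tilde\Phi_{\bar I}\tilde\psi)^t$ with $\tilde\psi^t=\bar\psi\alpha_I^{-1}h_I$. By Eq. (\ref{St}), the Bethe equations for $\tilde\psi$ become $\bar\psi S^{(K,j)\to I}\alpha_j=\bar\psi S^{(j,K)\to I}$ with $K=I\setminus\{j\}$. This is $\bar\psi Y_j=\bar\psi$. $\square$

\section{Proof of Proposition \ref{PREG}}\label{APPC}
In this appendix $b$ is restricted to $W$. Choose the discs so small that the following holds near their closures, for $\nu\in\Delta_j$ and $\xi\in\Delta_k$. The matrix $R(\nu,\xi)$ is holomorphic, $b(\nu,\xi)$ is invertible if $j\ne k$, and $b(\nu,\xi)/(\nu-\xi)$ is holomorphic and invertible if $j=k$. Then $Z$ is holomorphic away from the hyperplanes $\mu_j=\nu_j$.

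For a function $r$ on $\bigcup\Delta_j$ with values in $\End(W)$ define
\begin{equation*}
(\delta_rG)_{U',U}=G_{U',U}\sum_{j\in U}r(\nu_j)-\sum_{j\in U'}r(\mu_j)\,G_{U',U},\qquad D_r=(\delta_rZ^{-1})*Z,
\end{equation*}
where $r(\nu_j)$ and $r(\mu_j)$ act on $W_j$. The family $D_r$ is linear in $r$.

By Proposition \ref{PEX}(i), the operation (\ref{auto}) respects $*$ also for $\gamma=b(\cdot,\xi)$. Let $\gamma$ be of this form or scalar, and let it depend on a parameter. Differentiating in that parameter gives
\begin{equation}
\partial Q_\gamma=(D_r)^\gamma*Q_\gamma,\qquad r=\gamma^{-1}\partial\gamma.
\label{ode}\end{equation}

\noindent\textbf{Holomorphy.} Take $\gamma=b(\cdot,\xi)$ with $\xi$ on the boundary of a disc. By Theorem \ref{TSUM}, $Q_\gamma$ is the scalar product of the one-site chain. It is therefore holomorphic in $\mu$ and $\nu$, and so is its $*$-inverse. By Eq. (\ref{ode}), $D_r$ is holomorphic for $r=r_\xi=b(\cdot,\xi)^{-1}\partial_\xi b(\cdot,\xi)$.

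As a function of $\xi$ in the discs, $r_\xi(\nu)$ has a single pole, at $\xi=\nu$, which is simple with residue the identity. So for any scalar function $e$ holomorphic near the closed discs,
\begin{equation*}
e(\nu)=\sum_j\oint_{\partial\Delta_j}\frac{d\xi}{2\pi i}\,e(\xi)\,r_\xi(\nu).
\end{equation*}
By linearity $D_e$ is holomorphic.

Let $\chi_j$ be the indicator function of $\Delta_j$, and put $e_j=(\nu-\nu_j^0)\chi_j$ and $e=\sum x_je_j$. For $\gamma=\exp(te)$, Eq. (\ref{ode}) is a linear differential equation in $t$ with holomorphic coefficients and initial value $1$. Hence $Q_{\gamma_x}$ is holomorphic. At $\mu=\nu=\nu^0$ we have $\gamma=1$, so the value there is
\begin{equation}
Q_{\gamma_x}=\exp_*\Big(\sum_jx_jD_j\Big),\qquad D_j=D_{e_j}\big|_{\mu=\nu=\nu^0}.
\label{exp}\end{equation}

\noindent\textbf{Degree.} The entry $(D_{e_j})_{U',U}$ is zero if $j\notin U\cup U'$. If $j$ lies in just one of the two sets, it equals $(D_{\chi_j})_{U',U}$ multiplied by $\nu_j-\nu_j^0$ or by $\mu_j-\nu_j^0$. As $D_{\chi_j}$ is holomorphic, $(D_j)_{U',U}=0$ unless $j\in U\cap U'$. Any $*$-product containing $D_j$ twice therefore vanishes, which gives the degree bound.

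\medskip
\noindent\textbf{Top coefficient.} In a product of $D_1,\dots,D_M$ in any order $I'$, only the entries $(D_j)_{\{j\},\{j\}}$ contribute, and only to the entry $(I,I)$. Theorem \ref{TSUM} for the one-site chain with $\xi=\nu_j$ gives
\begin{equation*}
Z_{\{j\},\{j\}}=b(\mu_j,\nu_j)^{-1}h(\mu_j)R^{1,0}_{0,1}(\mu_j,\nu_j)=\frac{1+O(\mu_j-\nu_j)}{\mu_j-\nu_j}.
\end{equation*}
The corresponding entry of $Z^{-1}$ has the opposite sign. So $(D_{e_j})_{\{j\},\{j\}}=(\mu_j-\nu_j)Z_{\{j\},\{j\}}$, which equals $1$ at $\mu=\nu=\nu^0$. Each of the $M!$ products thus has $(I,I)$ entry $S^{I'\to I}S^{I\to I'}=1$, and Eq. (\ref{exp}) completes the proof. $\square$

\end{document}
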